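\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\Mg{{\mathbb M}_g}
\newcommand\Cg{{\mathbb C}_g}
\newcommand\Cgr{{\mathbb C}_g^r}
\newcommand\ddc{\partial\overline{\partial}}
\newcommand\omegaone{\omega_{(1)}}
\newcommand\cE{{\mathcal E}}
\newcommand\cI{{\mathcal I}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cP{{\mathcal P}}
\newcommand\cR{{\mathcal R}}
\newcommand\cT{{\mathcal T}}
\newcommand\cX{{\mathcal X}}
\newcommand\HZ{H_{\mathbb Z}}
\newcommand\LaH{{\bigwedge}^3H}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title[Johnson forms and the Arakelov-Green function]
{Johnson forms and the Arakelov-Green function\\ in all degrees}
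\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawazumi proved that two canonical Chern forms of the relative tangent
bundle of the universal Riemann surface, one coming from the
Arakelov-Green function and the other from the first Johnson homomorphism,
differ by the second variation of an explicit function.
We extend this to tautological forms of every degree on every fiber power
of the universal family. We then prove that the forms attached to
contracted graphs are a basis of the tautological forms of degree $2d$
if and only if the genus is at least $3d$. In this range we obtain an
explicit basis of the exact tautological forms.
\end{abstract}

\maketitle

\begin{center}
Introduction
\end{center}

Let $\Mg$ be the moduli space of compact Riemann surfaces of genus
$g\geq2$, and $\Cgr$ the $r$-th fiber power of the universal family
$\Cg\to\Mg$. There are two canonical ways to represent tautological
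classes on these spaces by differential forms.
The first starts from the Arakelov-Green function $G$ \cite{A}.
It gives a Chern form $h$ of the diagonal in ${\mathbb C}_g^2$, whose
restriction $e^A$ to the diagonal is a Chern form of $T_{\Cg/\Mg}$.
The fiber integral $e^A_n$ of $(e^A)^{n+1}$ represents the Morita-Mumford
class $e_n$.
The second starts from the first variation $\eta_1$ of the pointed harmonic
volume, a twisted $1$-form which represents the extended first Johnson
homomorphism up to sign \cite{K1}. By Morita's recipe \cite{M2}, every
symplectic invariant polynomial in $\eta_1$ is a closed form.
We call the forms obtained in this way {\it Johnson forms}.
Kawazumi and Morita \cite{KM} showed that their classes are exactly the
tautological ones.\par

Kawazumi \cite{K2} compared the two constructions in degree $2$.
For the Johnson form $e^J$ representing $c_1(T_{\Cg/\Mg})$ he proved
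\begin{equation}\label{kaw}
e^A-e^J=\frac{-2\sqrt{-1}}{2g(2g+1)}\ddc a_g,\qquad
a_g(C)=\frac1{4\pi}\int_{C\times C}(\log G)\,h^2 .
\end{equation}
This way of writing $a_g$ is taken from de Jong \cite{dJ}, who gave a
second proof of (\ref{kaw}). The function $2\pi a_g$ was found
independently by Zhang \cite{Z}; see \cite{K3} and \cite{Wi} for recent
work on it.\par

A framework for higher degrees was set up by de Jong and van der Lugt
\cite{JL}. The {\it tautological forms} are those obtained from $h$ by
linear combinations, products, pullbacks and fiber integrals.
A graph $\Gamma$ with $r$ marked vertices defines such a form
$\alpha_\Gamma$ on $\Cgr$: one puts $h$ on each edge and integrates over
the unmarked vertices. They showed that finitely many graphs, the
{\it contracted} ones, suffice to span each degree. In degree $2$ they
found a basis, and proved that $\ddc a_g$ spans the exact tautological
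forms on $\Mg$. They left open the dimensions in higher degrees, and asked
for generators of the ideal of exact tautological forms
\cite[\S1.4]{JL}.\par

In this paper we treat all degrees. If we replace $h$ by $\log G$ on one
edge of a graph, we obtain a smooth form generalizing $a_g$ (\S\ref{s-green}).
We call linear combinations of such forms {\it Green potentials}.
Our first result extends (\ref{kaw}). Throughout, $g\geq2$, $r\geq0$ and
$d\geq1$.

\begin{theorem}[= Theorem \ref{compare}]\label{T1}
For every tautological form $\alpha$ of degree $2d$ on $\Cgr$ there are a
Johnson form $\alpha^J$ and a Green potential $a$ of type $(d-1,d-1)$
such that
$$
\alpha-\alpha^J=-2\sqrt{-1}\,\ddc a .
$$
\end{theorem}

The proof is an explicit recursion, whose first step is (\ref{kaw}).
Our main result determines the tautological forms completely in a range,
and shows that the range is optimal.

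\begin{theorem}[= Theorem \ref{basis}]\label{T2}
The forms $\alpha_\Gamma$, where $\Gamma$ runs over the contracted graphs
of degree $d$, are a basis of the tautological forms of degree $2d$ on
$\Cgr$ if and only if $g\geq3d$.
\end{theorem}

The case $d=1$ is contained in \cite[Theorem D]{JL}.
The theorem cannot be seen in cohomology, where all connected unmarked
graphs of degree $d$ give the same class $e_d$. To prove it we continue
a relation analytically to the product of the Teichm\"uller space with its
complex conjugate, and let the Torelli group act on one factor only.
The relation becomes a polynomial function on the Torelli group.
Its leading term is computed by the Johnson homomorphism, and suitable
commutators separate the graphs.\par

As a consequence we find all identities of the type (\ref{kaw}).
Each contracted graph $\Gamma$ has a {\it normal} graph $\Gamma^\natural$,
for which $\alpha_{\Gamma^\natural}$ is a monomial in $h$, $e^A$ and the
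$e^A_n$, and an explicit Green potential $a_\Gamma$ (\S\ref{s-exact}).

\begin{theorem}[= Theorems \ref{exact} and \ref{ddbar}]\label{T3}
If $g\geq3d$, the forms
$$
\alpha_\Gamma-\alpha_{\Gamma^\natural}=-2\sqrt{-1}\,\ddc a_\Gamma ,
$$
where $\Gamma$ runs over the contracted graphs of degree $d$ which are not
normal, are a basis of the exact tautological forms of degree $2d$ on
$\Cgr$. In every genus, each exact tautological form is $\ddc$ of a smooth
form.
\end{theorem}

For example, there are $8$ connected and $3$ disconnected contracted graphs
with $r=0$ and $d=2$. So for $g\geq6$ the tautological $4$-forms on $\Mg$
have dimension $11$, and the exact ones have dimension $9$.
The proof of Theorem \ref{T2} also shows that none of the stable relations
among the classes of Johnson forms holds among the forms themselves.

\begin{corollary}\label{C4}
If $g\geq3d$, a non-zero $Sp(H)$-invariant linear form on
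$\bigwedge^{2d}(\LaH)$, where $H$ is the first homology of the surface,
takes $\eta_1^{\,2d}$ to a non-zero differential form on $\Cg$.
\end{corollary}

For $g<3d$ we do not determine all the relations among the $\alpha_\Gamma$,
and we do not know whether the smooth form in the last assertion of
Theorem \ref{T3} can always be taken to be a Green potential.
In that range even the relations among the tautological classes are not
known in general; see \cite{P}.

\tableofcontents

\section{Differential forms attached to graphs.}\label{s-graph}

In this section we recall the forms $\alpha_\Gamma$ and introduce a second
spanning set, adapted to the Johnson homomorphism.\par

We normalize $G$ as in \cite{K2}, so that
\begin{equation}\label{PL}
\frac1{2\pi\sqrt{-1}}\ddc\log G=h-\delta_{\text{diagonal}}
\end{equation}
on ${\mathbb C}_g^2$. It is the square of the function $G$ of
\cite{dJ} and \cite{JL}. If $x$ and $y$ are coordinates of a fiber power of
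$\Cg$, we write $h_{xy}$ for the corresponding pullback of $h$, we put
$e_x:=h_{xx}$, and we write $\int_y$ for the fiber integral over $y$.
We have $\int_y1=0$ and, by \cite[\S5]{JL},
\begin{equation}\label{rules}
\int_yh_{xy}=1,\quad \int_ye_y=2-2g,\quad
\int_yh_{xy}h_{yz}=h_{xz},\quad \int_yh_{xy}e_y=e_x .
\end{equation}

By a {\it graph} we mean a finite graph with $r$ distinct vertices marked
$1,\dots,r$, taken up to isomorphism. It may be disconnected, and may have
loops and multiple edges. The unmarked vertices are called {\it free}.
The {\it degree} $d$ is the number of edges minus the number of free
vertices. If $k_v$ denotes the valence of $v$, then
\begin{equation}\label{degree}
2d=\sum_{v\text{ free}}(k_v-2)+\sum_{i=1}^rk_i .
\end{equation}
A graph is {\it stable} if $k_v\geq3$ for all free $v$. A {\it tadpole} is a
free trivalent vertex with a loop. A stable graph without tadpoles is
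{\it contracted}. By (\ref{degree}) there are finitely many stable graphs
of each degree.\par

We attach a variable $x_v$ to each vertex $v$, and often write $v$ for
$x_v$ in subscripts. We define
$$
\alpha_\Gamma:=\int\prod_{\text{edges }\{u,v\}}h_{uv},
$$
where we integrate over the free variables. This is a closed $(d,d)$-form on
$\Cgr$. The ring $\cR_r=\bigoplus_d\cR_r^{2d}$ of tautological forms is the
real span of the $\alpha_\Gamma$, and by (\ref{rules}) the contracted graphs
suffice to span it \cite{JL}.\par

Let $\HZ$ be the first integral homology of the fiber, and
$H:=\HZ\otimes\bC$. We use the same letters for the local systems.
The intersection pairing is denoted by a dot. If $\{A_s,B_s\}_{s=1}^g$ is a
symplectic basis, we put $I:=\sum_sA_s\otimes B_s-B_s\otimes A_s$.
Contracting adjacent factors, we have $c\cdot I=I\cdot c=-c$ for $c\in H$.
Let $\omegaone$ be the $H$-valued harmonic $1$-form on the fiber with
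$\int_c\omegaone=c$ for all $c$. The integral $\int_y^x\omegaone$ is a
section of $H/\HZ$ over ${\mathbb C}_g^2$. We denote its derivative with
respect to the flat connection by $\zeta_{xy}$. By
\cite[Theorem 1.4 (K3)]{dJ},
\begin{equation}\label{K3}
\zeta_{xy}\cdot\zeta_{xy}=2h_{xy}-e_x-e_y .
\end{equation}
We define
$$
\zeta_x:=\frac1{2-2g}\int_y\zeta_{xy}\,e_y,\qquad
q_x:=\zeta_x\cdot\zeta_x,\qquad m_k:=\int_x\zeta_x^{\otimes k}.
$$
Since $\zeta_{xy}+\zeta_{yz}=\zeta_{xz}$, we have
$\zeta_{xy}=\zeta_x-\zeta_y$ and $\int_x\zeta_xe_x=0$.
The form $\zeta_x$ restricts to $\omegaone$ on each fiber. Hence
\begin{equation}\label{low}
m_0=0,\qquad m_1=0,\qquad m_2=I .
\end{equation}
Note that $\zeta_x\cdot\zeta_y=\zeta_y\cdot\zeta_x$.

\begin{lemma}\label{hzeta}
Put $b:=e^A_1/(4g(1-g))$. Then
\begin{gather*}
e_x=\frac{1-g}{g}q_x+b,\qquad
h_{xy}=\frac{q_x+q_y}{2g}-\zeta_x\cdot\zeta_y+b,\\
\int_xq_x^2=-4g^2b,\qquad \int_xq_x\zeta_x=0 .
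\end{gather*}
\end{lemma}
\begin{proof}
We multiply (\ref{K3}) by $e_y$ and integrate over $y$. This gives
$e_x=\frac{1-g}gq_x+b'$, where $2gb'=\int_ye_y(e_y+q_y)$.
Substituting $q_y=\frac g{1-g}(e_y-b')$ in the last integral, we find
$2gb'=\frac1{1-g}e^A_1-2gb'$, so that $b'=b$.
The second formula now follows from (\ref{K3}), and the other two follow
from $q_x=\frac g{1-g}(e_x-b)$.
\end{proof}

The first formula is \cite[Theorem 1.4 (K1)]{dJ}. Now we define
$$
\beta_\Gamma:=\int\prod_{\text{edges }\{u,v\}}\zeta_u\cdot\zeta_v .
$$
Up to sign, this is the complete contraction, along the edges of $\Gamma$,
of the tensor product of the forms $\zeta_{x_i}^{\otimes k_i}$ and $m_{k_v}$.

\begin{corollary}\label{span}
The forms $\beta_\Gamma$, for $\Gamma$ contracted of degree $d$, span
$\cR_r^{2d}$. If $\Gamma$ has a tadpole, then $\beta_\Gamma=0$.
\end{corollary}
\begin{proof}
By Lemma \ref{hzeta} the $\alpha_\Gamma$ and the $\beta_\Gamma$, taken over
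all graphs, have the same span, and a tadpole gives zero.
By (\ref{low}) a free vertex of valence $\leq1$ gives zero, and a free vertex
of valence $2$ can be erased at the cost of a factor $-1$ or $2g$.
\end{proof}

We relate these forms to $\eta_1$, using the notation of \cite{K2} in this
paragraph. By \cite[Lemma 2.1]{K2} the variation of $\omegaone$ along a
Beltrami differential $\lambda$ is $d\ell^\lambda$. So the value of
$\int_y\zeta_{yx}^{\otimes3}$ on $\lambda$ is
$N\int_C(\ell^\lambda-\ell^\lambda(x))\,\omegaone\wedge\omegaone$, where $N$
is the sum of the cyclic permutations. By \cite[Lemmas 4.2 and 5.2]{K2} this
is also the value of $\eta_1$. Hence
$$
\eta_1=\int_y\zeta_{yx}^{\otimes3}=m_3-N(\zeta_x\otimes I).
$$
The tensor $m_3$ is traceless by Lemma \ref{hzeta}. Thus $m_3$ and $-\zeta_x$
are the components of $\eta_1$ in the decomposition
$\LaH=(\LaH/H)\oplus H$. Accordingly, a {\it Johnson form} on $\Cgr$ is a real
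symplectic invariant polynomial in $m_3,\zeta_{x_1},\dots,\zeta_{x_r}$.
Invariants are spanned by complete contractions, by Weyl's theorem.
So the ring $\cJ_r$ of Johnson forms is spanned by those $\beta_\Gamma$ for
which $\Gamma$ is contracted and all free vertices are trivalent.

\section{The second variation of Green potentials.}\label{s-green}

Let $\varepsilon=\{u,v\}$ be an edge of a graph $\Gamma$ of degree $d$, with
$u\neq v$ and $v$ free. We denote by $\Gamma/\varepsilon$ the graph obtained
by collapsing $\varepsilon$, and define
$$
a_{\Gamma,\varepsilon}:=\frac1{4\pi}\int\log G(x_u,x_v)
\prod_{\text{other edges }\{u',v'\}}h_{u'v'} .
$$
A {\it Green potential} is a real linear combination of such forms.
For the theta graph $\vartheta$, which has two free vertices joined by three
edges, we get $a_g$. The next lemma is the direct extension of
\cite[Proposition 5.3]{dJ}, which is the case $\Gamma=\vartheta$.

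\begin{lemma}\label{collapse}
The form $a_{\Gamma,\varepsilon}$ is smooth of type $(d-1,d-1)$, and
$$
-2\sqrt{-1}\,\ddc a_{\Gamma,\varepsilon}
=\alpha_\Gamma-\alpha_{\Gamma/\varepsilon}.
$$
\end{lemma}
\begin{proof}
We integrate over $x_v$ first. If $z$ is a local fiber coordinate, then
$\log G-\log|z_v-z_u|^2$ is smooth near the diagonal. Taking $z_v-z_u$ as
the variable of integration and using a partition of unity, we see that the
integral is smooth in all the other variables. The formula follows from
(\ref{PL}), since $h$ is closed and $\ddc$ commutes with the direct image of
currents.
\end{proof}

Let $\cE_r\subset\cR_r$ be the span of the forms
$\alpha_\Gamma-\alpha_{\Gamma/\varepsilon}$. Fiber integration maps
$\cE_{r+1}$ into $\cE_r$. For a tautological form $\alpha$ in the variables
$x_1,\dots,x_r,y,z$ we have
\begin{equation}\label{cong}
\int_y\int_zh_{yz}\,\alpha\equiv\int_y\alpha|_{z=y}\pmod{\cE_r}.
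\end{equation}

\begin{theorem}\label{compare}
We have $\cR_r=\cJ_r+\cE_r$. In other words, every tautological form is the
sum of a Johnson form and $-2\sqrt{-1}\,\ddc$ of a Green potential.
\end{theorem}
\begin{proof}
We prove $\beta_\Gamma\in\cJ_r+\cE_r$ for all graphs $\Gamma$ by induction on
the {\it excess} $\sum_{v\text{ free}}\max(k_v-3,0)$. If it is zero, then
$\beta_\Gamma\in\cJ_r$ by (\ref{low}).\par
Otherwise choose a free vertex of valence $k\geq4$, and let $S$ be the tensor
product of the forms at all the other vertices. For a tensor-valued form $T$
we write $T\sim0$ if every complete contraction of $T\otimes S$ lies in
$\cJ_r+\cE_r$. This property passes from $T$ to its partial contractions, to
$I\otimes T$ and to $T\otimes I$. We have to show $m_k\sim0$.
By the induction hypothesis, $m_{k_1}\otimes\dots\otimes m_{k_n}\sim0$
whenever $\sum_i\max(k_i-3,0)<k-3$.\par
Put $\tr m_k:=\int_xq_x\zeta_x^{\otimes(k-2)}$, and let $k=s+t$ with
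$s,t\geq2$. By (\ref{cong}),
$$
m_k\sim\int_y\int_zh_{yz}\,\zeta_y^{\otimes s}\otimes\zeta_z^{\otimes t}.
$$
We insert the formula for $h_{yz}$ from Lemma \ref{hzeta}. The term
containing $\zeta_y\cdot\zeta_z$ is a contraction of
$m_{s+1}\otimes m_{t+1}\sim0$. Hence
\begin{equation}\label{split}
m_k\sim\frac1{2g}\left(\tr m_{s+2}\otimes m_t+m_s\otimes\tr m_{t+2}\right)
+b\,m_s\otimes m_t .
\end{equation}
Recall that $-4g^2b$ is a complete contraction of $m_4$.\par
If $k\geq6$, we take $s,t\geq3$. Then each term on the right is $\sim0$.\par
If $k=5$, we take $s=2$ and get $m_5\sim\frac1{2g}I\otimes\tr m_5$.
Contracting the second and the third factors gives
$\tr m_5\sim-\frac1{2g}\tr m_5$. So $\tr m_5\sim0$, and then $m_5\sim0$.\par
If $k=4$, then
$m_4\sim\frac1{2g}(\tr m_4\otimes I+I\otimes\tr m_4)+b\,I\otimes I$.
The same contraction gives $(1+\frac1g)\tr m_4+bI\sim0$, and one more gives
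$2g(2g+1)b\sim0$. So $b\sim0$, $\tr m_4\sim0$ and $m_4\sim0$ in turn.
\end{proof}

If we keep the discarded terms in the case $k=4$, $S=1$, we get
$2g(2g+1)b=\beta_\vartheta-2\sqrt{-1}\,\ddc a_g$. Together with the first
formula of Lemma \ref{hzeta} this is (\ref{kaw}), where
$e^J=\frac{1-g}gq_x+\frac1{2g(2g+1)}\beta_\vartheta$.

\section{Analytic continuation of the graph forms.}\label{s-cont}

It is convenient to add a base point $o$. On ${\mathbb C}_g^{r+1}$, with
coordinates $o,x_1,\dots,x_r$, we define
$$
\gamma_\Gamma:=\int\prod_{\text{edges }\{u,v\}}\zeta_{uo}\cdot\zeta_{vo}.
$$
This section and the next two are devoted to the following result and its
consequences.

\begin{theorem}\label{pointed}
If $g\geq3d$, the forms $\gamma_\Gamma$, for $\Gamma$ stable of degree $d$,
are linearly independent.
\end{theorem}

We argue by contradiction. We assume $g\geq3d$, and fix a non-trivial relation
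\begin{equation}\label{rel}
\sum_\Gamma n_\Gamma\gamma_\Gamma=0
\end{equation}
among these forms.\par

First we write contractions in a way which takes care of signs.
We regard the elements of $H$ as odd, so that a $j$-form with values in
$\bigwedge^kH$ has parity $j+k$. Suppose that we are given, for each vertex
$v$ of $\Gamma$, an even form $T_v$ with values in $\bigwedge^{k_v}H$.
We take a copy $H^{(v)}$ of $H$ for each $v$, and regard $T_v$ as a form
$T_v^{(v)}$ with values in $\bigwedge^{k_v}H^{(v)}$. The operators
$$
\iota_{uv}:=\sum_{s=1}^g\left(
\frac{\partial}{\partial A_s^{(u)}}\frac{\partial}{\partial B_s^{(v)}}-
\frac{\partial}{\partial B_s^{(u)}}\frac{\partial}{\partial A_s^{(v)}}\right)
$$
on the exterior algebra of $\bigoplus_vH^{(v)}$ commute with each other,
satisfy $\iota_{uv}=\iota_{vu}$, and do not depend on the symplectic basis.
Hence the scalar form
$$
\langle\Gamma;T\rangle:=\Bigl(\prod_{\text{edges }\{u,v\}}\iota_{uv}\Bigr)
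\prod_vT_v^{(v)}
$$
involves no choice of orderings or orientations. The operator $\iota_{uv}$
multiplies $\exp(\sum_w\zeta_{wo}^{(w)})$ by $\zeta_{uo}\cdot\zeta_{vo}$.
Therefore $\gamma_\Gamma=\langle\Gamma;T\rangle$, where
$T_v=\int_x\zeta_{xo}^{k_v}/k_v!$ at the free vertices and
$T_i=\zeta_{x_io}^{k_i}/k_i!$ at the marked ones.\par

Let $(\Sigma,o)$ be a pointed closed oriented surface of genus $g$, and $\cT$
its Teichm\"uller space. Over $\cT$ the local system $H$ is constant.
For $X\in\cT$ let $\widehat X$ be the maximal abelian covering, with a
lift of $o$ as its base point. These coverings form a holomorphic family
$\cX\to\cT$. We define
$$
\xi:\cX\to H,\qquad \xi(x):=\int_o^x\omegaone .
$$
It is real, $d\xi=\zeta_{xo}$, and the covering transformation $c\in\HZ$ adds
$c$ to $\xi$. Let $F_X\subset H$ be the annihilator of the holomorphic
$1$-forms of $X$. It is a Lagrangian subspace depending holomorphically on
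$X$. The map $\xi$ modulo $F_X$ is the Abel-Jacobi map, so it is holomorphic
on $\cX$.\par

Let $X,Y\in\cT$ be arbitrary. The Hermitian form $\sqrt{-1}\,c\cdot\overline c$
is definite on $F_X$, and definite of the opposite sign on $\overline{F_Y}$.
Hence $H=F_X\oplus\overline{F_Y}$. Let $p$ be the projection with kernel $F_X$
and image $\overline{F_Y}$, and put $\theta:=dp$. They are holomorphic on
$\cT\times\overline\cT$, where the bar denotes the conjugate complex
structure. For $x\in\widehat X$ and $y\in\widehat Y$, the vector
$p\,\xi(x)+(1-p)\xi(y)$ is the unique one congruent to $\xi(x)$ modulo $F_X$
and to $\xi(y)$ modulo $\overline{F_Y}$. So it is holomorphic on
$\cX\times\overline\cX$. Its differential
\begin{equation}\label{Z}
Z=p\,d\xi(x)+(1-p)\,d\xi(y)+\theta\bigl(\xi(x)-\xi(y)\bigr)
\end{equation}
is a holomorphic $1$-form, invariant under the diagonal action of $\HZ$,
which restricts to $\zeta_{xo}$ on the diagonal.\par

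The markings identify each fiber of
$(\cX\times\overline\cX)/\HZ\to\cT\times\overline\cT$, up to isotopy, with
$$
W:=(\widehat\Sigma\times\widehat\Sigma)/\HZ .
$$
Let $\cI$ be the Torelli group of $\Sigma$ relative to a disk having $o$ on
its boundary. An element $\phi\in\cI$ has a lift $\widehat\phi$ to
$\widehat\Sigma$ which fixes the base point, and this lift commutes with $\HZ$.
So $s\mapsto(\widehat\phi(s),s)$ defines a $2$-cycle $\Delta_\phi:\Sigma\to W$.
For $k\geq3$ we define
$$
M_k(\phi):=\int_{\Delta_\phi}Z^k/k! .
$$
This means that we lift $k-2$ tangent vectors of the base, contract them
with $Z^k/k!$, restrict to the fiber and integrate. The fibers have complex
dimension $2$, so the restriction is a holomorphic $2$-form, hence closed,
and it does not depend on the lifts. Its period over a locally constant
homology class is holomorphic in the parameters. Thus $M_k(\phi)$ is a
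holomorphic $(k-2)$-form on $\cT\times\overline\cT$ with values in
$\bigwedge^kH$. The restriction of $M_k(1)$ to the diagonal is
$\int_x\zeta_{xo}^k/k!$.\par

Let $\cP$ be the $r$-th fiber power of $\cX\to\cT$, and $Z_i$ the pullback of
$Z$ to $\cP\times\overline\cP$ by the $i$-th coordinates.

\begin{proposition}\label{double}
For all $\phi\in\cI$ and $c_1,\dots,c_r\in H$ we have
$\sum_\Gamma n_\Gamma\langle\Gamma;T\rangle=0$ on $\cP\times\overline\cP$,
where $T_v=M_{k_v}(\phi)$ at the free vertices and
$T_i=(Z_i+\theta c_i)^{k_i}/k_i!$ at the marked ones.
\end{proposition}
\begin{proof}
For $\phi=1$ and $c_i=0$ the sum is a holomorphic form whose restriction to
the diagonal vanishes by (\ref{rel}). A holomorphic function
$f(z,\overline w)$ with $f(z,\overline z)=0$ is zero, and $\cP$ is connected.
So the form vanishes identically.\par
Now we pull this identity back by the automorphism of the first factor $\cP$
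which composes the marking with $\phi$ and translates $x_i$ by $c_i\in\HZ$.
This leaves $p$ unchanged, replaces $\Delta_1$ by $\Delta_\phi$, and by
(\ref{Z}) replaces $Z_i$ by $Z_i+\theta c_i$. The resulting identity is
polynomial in the $c_i$, so it holds for all $c_i\in H$.
\end{proof}

\section{The action of the Torelli group.}\label{s-torelli}

In this section we extract the leading term of Proposition \ref{double}.\par

Let $S(H)$ be the symmetric algebra, with generators written $[c]$, $c\in H$.
We identify $H\otimes H$ with $\operatorname{End}H$ by
$(c\otimes c')(c'')=(c'\cdot c'')c$. This makes $H\otimes H\otimes S(H)$ an
associative algebra. We define linear maps $\rho$ on $\LaH$ and $\Theta$ on
this algebra by
\begin{align*}
\rho(c_1\wedge c_2\wedge c_3)&:=\sum_{\sigma\in\mathfrak S_3}
(\operatorname{sgn}\sigma)\,c_{\sigma(1)}\otimes c_{\sigma(2)}\,[c_{\sigma(3)}],\\
\Theta(c\otimes c'\,[c_1]\cdots[c_j])&:=
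(pc)\,((1-p)c')\,(\theta c_1)\cdots(\theta c_j).
\end{align*}
The last expression is a $j$-form with values in $\bigwedge^{j+2}H$.
It is symmetric in the $c_i$ because the $\theta c_i$ are even.\par

We give $\Sigma$ the standard cell structure with one vertex $o$, $2g$ edges
and one face. Let $C_*$ be the cellular chain complex of $\widehat\Sigma$.
It is free over the group ring $\bZ[\HZ]$, whose augmentation ideal we denote
by $\mathfrak a$. We identify $\bigoplus_n\mathfrak a^n/\mathfrak a^{n+1}$ with
$S(\HZ)$. An element $\phi\in\cI$ acts on the fundamental group of the
$1$-skeleton and fixes the boundary word of the face. So it acts on $C_*$ by
a $\bZ[\HZ]$-linear chain map, which is the identity on $C_0$ and $C_2$.
The action on $C_1$ is the Magnus representation; cf.\ \cite{M1}.\par
For a loop $l$ in the $1$-skeleton, $\phi(l)l^{-1}$ is a product of
commutators $[l',l'']$. If $c'$ and $c''$ are the classes of $l'$ and $l''$,
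then the lift of $[l',l'']$ is the chain
$(c'-1)\widehat{l''}-(c''-1)\widehat{l'}$. Hence $\phi-1$ maps $C_1$ into
$\mathfrak aC_1$, and the induced map
$\HZ\to\HZ\otimes\mathfrak a/\mathfrak a^2$ is, up to sign, the value on $\phi$
of the first Johnson homomorphism. Johnson's theorem \cite{J} says that this
map equals $\rho(\tau(\phi))$ for a surjective homomorphism
$\tau:\cI\to\bigwedge^3\HZ$.\par

We extend functions on $\cI$ linearly to the group ring.

\begin{lemma}\label{symbol}
Let $j=k-2\geq1$ and $\phi_1,\dots,\phi_n\in\cI$. Then
$$
M_k\bigl((\phi_1-1)\cdots(\phi_n-1)\bigr)=
\begin{cases}
0&\text{if }n>j,\\
\pm\Theta\bigl(\rho(\tau(\phi_1))\cdots\rho(\tau(\phi_j))\bigr)&\text{if }n=j,
\end{cases}
$$
where the sign does not depend on the $\phi_i$.
\end{lemma}
\begin{proof}
Fix $j$ tangent vectors at $(X,Y)$, and lift them by means of smooth
trivializations of the two universal families. Let $\Omega$ be the closed
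$2$-form on $W$ obtained from $Z^k/k!$. The space $W$ is an $\HZ$-covering of
$\Sigma\times\Sigma$, with $\HZ$ acting on the first factor. This action
translates the function $\delta:=\xi(x)-\xi(y)$ and preserves the first two
terms of (\ref{Z}). Since $\theta$ comes from the base, $\Omega$ is a
polynomial of degree $\leq j$ in $\delta$, whose coefficients are $2$-forms on
$\Sigma\times\Sigma$. Its part of degree $j$ is the value on our tangent
vectors of
\begin{equation}\label{top}
(p\,\omegaone^X)\,((1-p)\,\omegaone^Y)\,(\theta\delta)^j/j! .
\end{equation}
The integral of $\Omega$ over $(c_1-1)\cdots(c_n-1)\sigma$, where $\sigma$ is a
cell and $c_i\in\HZ$, is the integral over $\sigma$ of an $n$-th finite
difference of this polynomial. So it vanishes if $n>j$. If $n=j$ and $\sigma$
lies over a product of two edges with classes $c$ and $c'$, then by
(\ref{top}) it equals $\pm\Theta(c\otimes c'\,[c_1]\cdots[c_j])$, with a
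universal sign.\par
The cellular complex of $W$ consists of the coinvariants of $C_*\otimes C_*$.
Let $z$ be a cellular cycle homologous to $\Delta_1$. Then $\Delta_\phi$ is
homologous to $(\phi\otimes1)z$. The image of $z$ in $\Sigma\times\Sigma$ is the
class of the diagonal. So the component of $z$ of bidegree $(1,1)$ reduces to
$\pm I$ modulo $\mathfrak a$. The other components are killed by
$(\phi_n-1)\otimes1$. Hence the cycle
$\bigl((\phi_1-1)\cdots(\phi_n-1)\otimes1\bigr)z$ has bidegree $(1,1)$ and
coefficients in $\mathfrak a^n$. Modulo $\mathfrak a^{n+1}$ it is obtained by
applying $R:=\rho(\tau(\phi_1))\cdots\rho(\tau(\phi_n))$ to the first factor
of $\pm I$, which gives the tensor $\mp R$. Integrating $\Omega$ over this
cycle, we obtain the lemma.
\end{proof}

Among the graphs with $n_\Gamma\neq0$ we choose one, $\Gamma_0$, with the
smallest number of free vertices. From now on $k_v$ denotes the valence in
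$\Gamma_0$. For each free vertex $v$ of $\Gamma_0$ we take $j_v:=k_v-2$
arbitrary elements $t_1,\dots,t_{j_v}\in\LaH$, depending on $v$, and put
\begin{equation}\label{Rv}
R_v:=[\rho(t_1),[\rho(t_2),\dots,[\rho(t_{j_v-1}),\rho(t_{j_v})]\cdots]],
\qquad T_v:=\Theta(R_v).
\end{equation}
For $j_v=1$ this means $R_v=\rho(t_1)$. For each marked vertex $i$ we take
arbitrary $c_{i1},\dots,c_{ik_i}\in H$ and put
$T_i:=(\theta c_{i1})\cdots(\theta c_{ik_i})$.

\begin{proposition}\label{leading}
On $\cT\times\overline\cT$ we have
\begin{equation}\label{lead}
\sum_\Gamma n_\Gamma\sum_f\langle\Gamma;T\circ f\rangle=0 .
\end{equation}
Here $f$ runs over the bijections from the vertices of $\Gamma$ to those of
$\Gamma_0$ which preserve the valences and the marking.
\end{proposition}
\begin{proof}
By multilinearity we may assume that each $t_l$ is of the form $\tau(\phi_l)$.
Let $\psi_v\in\cI$ be the iterated group commutator of the $\phi_l$ bracketed
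as in (\ref{Rv}), and $\mathfrak I$ the augmentation ideal of $\bZ[\cI]$.
Then $\psi_v-1$ lies in $\mathfrak I^{j_v}$, and modulo $\mathfrak I^{j_v+1}$ it
is the iterated ring commutator of the $\phi_l-1$. By Lemma \ref{symbol},
$M_k$ vanishes on $\mathfrak I^{k-1}$, and $M_{k_v}(\psi_v-1)=\pm T_v$.\par
We order the free vertices of $\Gamma_0$ and evaluate the identity of
Proposition \ref{double} on $\prod_v(\psi_v-1)$. For each $i$ we also
differentiate it with respect to $c_i$ in the directions
$c_{i1},\dots,c_{ik_i}$. For functions $F_u$ on $\cI$ we have the product rule
$$
\Bigl(\prod_uF_u\Bigr)\Bigl(\prod_v(\psi_v-1)\Bigr)
=\sum_{(S_u)}\prod_uF_u\Bigl(\prod_{v\in S_u}(\psi_v-1)\Bigr),
$$
where the sum is over all families of subsets $S_u$ whose union is the set of
free vertices of $\Gamma_0$. It follows by expanding
$\psi_v\otimes\dots\otimes\psi_v-1$ in terms of $\psi_v-1$.\par
Consider a graph $\Gamma$ with $n_\Gamma\neq0$, with free vertices $u$ and
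valences $k'_u$ and $k'_i$. It can contribute only if $k'_i\geq k_i$ for all
$i$, and only through families with
$k'_u-2\geq\sum_{v\in S_u}(k_v-2)$ for all $u$. We add these inequalities and
apply (\ref{degree}) to both graphs. It follows that they are all equalities,
and that the $S_u$ are disjoint. Since $k'_u\geq3$, no $S_u$ is empty.
By the choice of $\Gamma_0$, each $S_u$ then consists of a single vertex
$f(u)$. The corresponding term is $\pm n_\Gamma\langle\Gamma;T\circ f\rangle$,
with a sign depending only on $\Gamma_0$.
\end{proof}

Next we put $p$ and $\theta$ in diagonal form.

\begin{lemma}\label{diagonal}
There is a symplectic basis $\{A_s,B_s\}$ of $H$ such that {\rm(\ref{lead})}
remains true, for all choices of the $t$'s and $c$'s, when we substitute
\begin{equation}\label{diag}
pA_s=A_s,\quad pB_s=0,\quad \theta A_s=\lambda_sB_s,\quad
\theta B_s=\lambda'_sA_s .
\end{equation}
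Here $\lambda_1,\lambda'_1,\dots,\lambda_g,\lambda'_g$ are linearly independent
$1$-forms.
\end{lemma}
\begin{proof}
We regard $p$ as a function on the variety of pairs $(F,F')$ of transversal
Lagrangian subspaces, with kernel $F$ and image $F'$. The left side of
(\ref{lead}) is the pullback of a regular algebraic form $\Psi$ on this
variety.\par
Fix $X$ and $Y$, and put $F=F_X$ and $F'=\overline{F_Y}$. The tangent space of
the Lagrangian Grassmannian at $F$ is $S^2(H/F)$. By Rauch's formula, the
codifferential of the period map is the multiplication of holomorphic
$1$-forms. So the image of $T_X\cT$ contains the square of every tangent
vector of the Abel-Jacobi curve, and these vectors span $H/F$. Thus the image
contains $V_1^2,\dots,V_g^2$ for some basis $\{V_s\}$ of $H/F\cong F'$.
Likewise the image of $T_Y\overline\cT$ contains $B_1^2,\dots,B_g^2$ for some
basis $\{B_s\}$ of $H/F'\cong F$.\par
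Changing the marking of $X$, we see that for every $\sigma\in Sp(\HZ)$ the
form $\Psi$ vanishes at $(\sigma F,F')$ on the span of the $2g$ vectors
$(\sigma V_s)^2$ and $B_s^2$. Since $Sp(\HZ)$ is Zariski dense in $Sp(H)$, the
same holds for every $\sigma\in Sp(H)$ with $\sigma F\cap F'=0$.
We choose $\sigma$ preserving $F$ and $F'$ so that the vectors
$A_s:=\sigma V_s$ satisfy $A_s\cdot B_t=\delta_{st}$.
Moving $F$ in the direction $A_s^2$ adds a multiple of $A_s$ to $B_s$, and
moving $F'$ in the direction $B_s^2$ adds a multiple of $B_s$ to $A_s$.
So the restriction of $\theta$ to this span has the form (\ref{diag}).
\end{proof}

\section{Linear independence of the graph forms.}\label{s-indep}

We now choose the $t$'s and $c$'s so that (\ref{lead}) fails.
We need a combinatorial lemma.

\begin{lemma}\label{ears}
In a stable graph one can order the vertices, and choose two distinct
{\rm distinguished} half-edges $v^+$ and $v^-$ at each free vertex $v$, so that
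the following hold.
\begin{enumerate}
\item[(a)] If both halves of an edge are distinguished, they have opposite signs.
\item[(b)] If an edge is not a loop and has exactly one distinguished half,
this half is at the later of its two ends.
\item[(c)] At a tadpole, $v^+$ and $v^-$ are the halves of the loop. At any
other free vertex, either neither of them lies on a loop, or they lie on two
different loops.
\end{enumerate}
\end{lemma}
\begin{proof}
We list the marked vertices first. Next we list the free vertices which have
at most one half-edge outside loops. Such a vertex is a tadpole or has at
least two loops, and we choose $v^\pm$ on its loops as in (c).\par
Each remaining vertex meets at least two edges which are not loops.
Take a maximal simple path among the vertices not yet listed, possibly a
single vertex, and prolong it at each end by a further edge which is not a
loop. By maximality, either we find a cycle of length $\geq2$ through unlisted
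vertices, or both new edges end at listed vertices. We orient this cycle or
prolonged path. At each of its unlisted vertices $v$ we let $v^+$ be the
outgoing and $v^-$ the incoming half-edge, and we append these vertices to
the list. We repeat this until all vertices are listed.\par
After each step, every edge with a distinguished half has both ends listed.
So no edge is used in two steps, and (a) and (b) follow.
\end{proof}

We call $v$ {\it exceptional} if $v^+$ and $v^-$ lie on two different loops.

\begin{proof}[Proof of Theorem \ref{pointed}]
We apply Lemma \ref{ears} to $\Gamma_0$, and use the substitution (\ref{diag}).
By (\ref{degree}), the number of edges of $\Gamma_0$ plus
$\sum_{v\text{ free}}(k_v-3)$ equals
$$
3d-\sum_{i=1}^rk_i\leq g .
$$
So we can assign distinct indices in $\{1,\dots,g\}$ as follows: one to each
edge $\varepsilon$, denoted again by $\varepsilon$, and $k_v-3$
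{\it auxiliary} indices to each free vertex $v$.\par

We label the halves of an edge $\varepsilon$. A half $v^+$ gets the label
$A_\varepsilon$, and a half $v^-$ gets $B_\varepsilon$. If exactly one half is
distinguished, the other gets the same label. If neither is, they get
$A_\varepsilon$ and $B_\varepsilon$ in either order. Let $\mu$ be the product,
over the half-edges which are not distinguished, of $\lambda_\varepsilon$ for
a label $A_\varepsilon$ and $\lambda'_\varepsilon$ for a label $B_\varepsilon$.
No factor is repeated, so $\mu\neq0$. We will compute the coefficient of $\mu$
in (\ref{lead}).\par

At a marked vertex $i$ we take for $c_{i1},\dots,c_{ik_i}$ the labels at $i$.
At a free vertex $v$, with $k=k_v$ and $j=k-2$, we enumerate the labels as
$c_1,\dots,c_k$, where $c_1$ belongs to $v^+$ and $c_k$ to $v^-$.
They are distinct unless $v$ is exceptional, and in that case we arrange that
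$c_{k-1}=c_1$ and $c_{k-2}=c_k$. If $k=3$, we take
$t_1=c_1\wedge c_2\wedge c_3$. If $k\geq4$ and $s_1,\dots,s_{j-1}$ are the
auxiliary indices of $v$, we take
\begin{gather*}
t_1=c_1\wedge c_2\wedge A_{s_1},\qquad
t_j=B_{s_{j-1}}\wedge c_{k-1}\wedge c_k,\\
t_l=B_{s_{l-1}}\wedge c_{l+1}\wedge A_{s_l}\quad(1<l<j).
\end{gather*}
We call $c_1\otimes c_k\,[c_2]\cdots[c_{k-1}]$ the {\it principal monomial}
at $v$.\par

\smallskip
{\it Step 1: the tensors $R_v$.}
Let $k\geq4$. A term of $R_v$ comes from an ordering of the $\rho(t_l)$ and
$j-1$ intersection pairings between consecutive factors. A pairing is non-zero
only between two auxiliary vectors with the same index, or between the labels
$A_\varepsilon$ and $B_\varepsilon$ of a loop. By (c) such a loop has no
distinguished half, so $\lambda_\varepsilon$ divides $\mu$. But once these two
labels are paired, no vector with index $\varepsilon$ is left at any vertex.
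So such terms do not contribute to $\mu$, and we discard them.\par
In the remaining terms all $j-1$ auxiliary pairs are used. This happens only
in $\rho(t_1)\cdots\rho(t_j)$ and in the reversed product, which occur in $R_v$
with coefficients $1$ and $(-1)^{j-1}$. The first gives
$$
K=\pm\bigl(c_1[c_2]-c_2[c_1]\bigr)\otimes
\bigl(c_k[c_{k-1}]-c_{k-1}[c_k]\bigr)\,[c_3]\cdots[c_{k-2}].
$$
Let $*$ denote the interchange of the two factors of $H\otimes H$. We have
$\rho(t)^*=-\rho(t)$ and $(RR')^*=-R'^*R^*$, so the reversed product gives
$-K^*$. Thus we may replace $R_v$ by $K+(-1)^jK^*$.\par
The principal monomial occurs in this tensor with a non-zero coefficient.
Indeed, if $v$ is exceptional and $k=4$, then $K^*=K$ and the coefficient is
$\pm2$. In all other cases $c_2$ differs from $c_1$ and $c_k$, so the monomial
does not occur in $K^*$ and the coefficient is $\pm1$.
For $k=3$ its coefficient in $R_v=\rho(t_1)$ is $-1$.\par

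\smallskip
{\it Step 2: only $\Gamma_0$ contributes.}
Now every monomial of $T_v$, at a free or marked vertex, contains one basis
vector with index $\varepsilon$ for each half of $\varepsilon$ at $v$, and no
other vectors. So each index of an edge occurs exactly twice in all, at the
ends of that edge. An operator $\iota_{uv}$ removes two vectors with the same
index. Hence the term of $(\Gamma,f)$ vanishes unless $f$ extends to an
isomorphism $\Gamma\cong\Gamma_0$, and then it equals
$\langle\Gamma_0;T\rangle$. So the coefficient of $\mu$ in (\ref{lead}) is a
positive integer times its coefficient in
$n_{\Gamma_0}\langle\Gamma_0;T\rangle$.\par

\smallskip
{\it Step 3: only the principal monomials contribute.}
Choose a monomial of $R_v$ at each free vertex, and suppose that this choice
contributes to $\mu$. Call a half-edge {\it fixed} if its label stands in
$H\otimes H$, so that $\theta$ is not applied to it. There are two fixed
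half-edges at each free vertex and none at a marked one. Counting the factors
of $\mu$ with index $\varepsilon$, we see that each edge $\varepsilon$ has as
many fixed halves as distinguished halves.\par
So the two notions can differ only on edges with exactly one distinguished
half. On a loop of this kind the difference is immaterial, because the two
labels are equal. Suppose that they differ on some edges which are not loops,
and let $v$ be the latest vertex meeting one of these edges. By (b), each half
at $v$ of such an edge is distinguished, and therefore not fixed. So $v$ is
free and has fewer than two fixed half-edges, which is absurd.\par
Thus the labels standing in $H\otimes H$ at $v$ are $c_1$ and $c_k$. They stand
in this order, since $pc_k=0$. So all the chosen monomials are principal.\par

\smallskip
{\it Step 4: the principal term.}
We apply $\Theta$ to the principal monomials and multiply by the $T_i$.
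By (a) and the choice of the labels, the result is
$$
\pm\mu\prod_\varepsilon A_\varepsilon^{(u)}B_\varepsilon^{(v)},
$$
where $u$ and $v$ are the ends of $\varepsilon$ in a suitable order.
These factors are even and have distinct indices. So each $\iota_{uv}$ acts on
their product as a derivation. It sends each factor with ends $u,v$ to $-1$ if
$u\neq v$ and to $-2$ if $u=v$, and it kills the other factors.
Hence the contraction along $\Gamma_0$ is a non-zero multiple of $\mu$.\par
Since $n_{\Gamma_0}\neq0$, the coefficient of $\mu$ in (\ref{lead}) is not zero.
This contradicts Lemma \ref{diagonal}.
\end{proof}

Now we remove the base point.

\begin{theorem}\label{basis}
The forms $\alpha_\Gamma$, for $\Gamma$ contracted of degree $d$, are a basis
of $\cR_r^{2d}$ if and only if $g\geq3d$. The same holds for the forms
$\beta_\Gamma$.
\end{theorem}
\begin{proof}
Both families span $\cR_r^{2d}$ and have the same index set. So it suffices to
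consider the $\beta_\Gamma$.\par
Let $g\geq3d$. We have $\zeta_x=\zeta_{xo}+\zeta_o$, and (\ref{low}) and
Lemma \ref{hzeta} give
$$
(2-2g)\zeta_o=\int_y(\zeta_{yo}\cdot\zeta_{yo})\,\zeta_{yo}.
$$
Hence on ${\mathbb C}_g^{r+1}$ the form $\beta_\Gamma-\gamma_\Gamma$ is a linear
combination of forms $\gamma_{\Gamma'}$, where $\Gamma'$ is obtained by
detaching at least one half-edge of $\Gamma$ and attaching each detached
half-edge to a new tadpole. The formulas (\ref{low}) also hold with
$\zeta_{xo}$ in place of $\zeta_x$. So we can get rid of the free vertices of
valence $\leq2$ as before, and this destroys no tadpole. Thus $\beta_\Gamma$ is
congruent to $\gamma_\Gamma$ modulo the forms of stable graphs with a tadpole.
By Theorem \ref{pointed} the $\beta_\Gamma$ with $\Gamma$ contracted are
linearly independent.\par
Let $g<3d$. We use the relation found by Morita \cite{M3} in cohomology, which
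holds for forms as well. Put $\zeta=\sum_{v=1}^{2d}s_v\zeta_{y_v}$, with scalar
variables $s_v$. Then $(\zeta\cdot\zeta)^{3d}=0$, because it is a polynomial of
degree $6d>2g$ in the $2g$ components of the $1$-form $\zeta$. We take the
coefficient of $\prod_vs_v^3$ and integrate over all the $y_v$. We obtain a
vanishing sum of forms $\beta_\Gamma$, in which every graph with $2d$ trivalent
free vertices and $r$ isolated marked vertices has a positive coefficient.
The graphs with a tadpole give zero. The others are contracted, and they include
the union of $d$ theta graphs. So this relation is non-trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
We decompose $\LaH=(\LaH/H)\oplus H$. By Weyl's theorem, the invariant linear
forms are spanned by the contractions along the contracted graphs of degree
$d$ with $r=1$ and with trivalent free vertices. These take $\eta_1^{\,2d}$ to
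non-zero multiples of the corresponding $\beta_\Gamma$, which are linearly
independent by Theorem \ref{basis}.
\end{proof}

\section{The exact tautological forms.}\label{s-exact}

We call a graph {\it normal} if each of its components is of one of the
following two kinds.
\begin{enumerate}
\item A single free vertex with at least two loops.
\item A set $S$ of marked vertices, with one edge from $\min S$ to each other
vertex of $S$, and any number of loops at $\min S$.
\end{enumerate}
Normal graphs are contracted. For a contracted graph $\Gamma$, let
$\Gamma^\natural$ be the normal graph whose components have the same marked
vertices and the same first Betti numbers as those of $\Gamma$.

\begin{lemma}\label{normal}
There is a Green potential $a_\Gamma$ such that
$\alpha_\Gamma-\alpha_{\Gamma^\natural}=-2\sqrt{-1}\,\ddc a_\Gamma$.
\end{lemma}
\begin{proof}
We collapse edges which are not loops and have a free end, as long as
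possible. A component without marked vertices becomes normal. Any other
component becomes a connected graph on its set $S$ of marked vertices.\par
Let $i=\min S$, and let $\varepsilon$ join $i$ to a vertex $j\neq i$ of valence
$\geq2$. We subdivide $\varepsilon$ by a new free vertex $v$, and move all the
other half-edges at $j$ to $v$. Collapsing $\{v,j\}$ gives back the previous
graph, while collapsing the edge $\{v,i\}$ contained in $\varepsilon$ makes $j$ a
leaf attached to $i$. The number of leaves attached to $i$ increases, so this
process stops. The component is then normal, since it is still connected.\par
We define $a_\Gamma$ as the sum, with the appropriate signs, of the potentials
of Lemma \ref{collapse} for all these collapses.
\end{proof}

The next lemma is Looijenga's computation \cite{L} of the stable cohomology of
$\Cgr$. We repeat the argument, because we need the boundary case $g=3d$.

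\begin{lemma}\label{classes}
If $g\geq3d$, the classes of the $\alpha_\Gamma$, for $\Gamma$ normal of degree
$d$, are linearly independent in $H^{2d}(\Cgr;\bR)$.
\end{lemma}
\begin{proof}
Let $\mathrm{Mod}_{g,n}$ be the mapping class group of a surface of genus $g$
with $n\geq0$ boundary components. We use Harer stability in the range of
Boldsen and Randal-Williams \cite[Theorems 1.1 and 1.2]{Wa}, together with the
Madsen-Weiss theorem \cite{MW}. They say that
$\bR[e_1,e_2,\dots]\to H^*(\mathrm{Mod}_{g,n};\bR)$ is injective in degrees
$\leq2g/3$ and bijective in degrees $\leq2g/3-1$.\par
The moduli space of surfaces with $n$ distinct ordered points fibers, up to
homotopy, over $(\bC P^\infty)^n$ with fiber $B\mathrm{Mod}_{g,n}$. The
$E_2$-term of the spectral sequence vanishes in odd total degrees $<2d$.
So this moduli space has no cohomology in odd degrees $<2d$, and the monomials
of degree $\leq2d$ in the $e_l$ and the classes of $e_{x_1},\dots,e_{x_n}$ are
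linearly independent on it.\par
We stratify $\Cgr$ according to which points coincide. The strata are moduli
spaces of the above kind, indexed by the partitions of $\{1,\dots,r\}$. Let
$U_c$ be the union of the strata of codimension $\leq c$. We have the Gysin
sequence
$$
H^{k-1}(U_{c-1})\to H^{k-2c}(U_c\setminus U_{c-1})\to H^k(U_c)\to H^k(U_{c-1}).
$$
By induction on $c$, no $U_c$ has cohomology in odd degrees $<2d$. So the middle
map is injective for $k=2d$.\par
A normal graph amounts to a partition together with a monomial as above, and
its class is the direct image of the monomial from the closure of the stratum.
Given a non-trivial linear combination of these classes, let $c$ be the
smallest codimension which occurs in it. Its restriction to $U_c$ is the image
of a non-zero element under the middle map. So it is not zero.
\end{proof}

\begin{theorem}\label{exact}
If $g\geq3d$, the forms $-2\sqrt{-1}\,\ddc a_\Gamma$, for $\Gamma$ contracted of
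degree $d$ and not normal, are a basis of the exact forms in $\cR_r^{2d}$.
\end{theorem}
\begin{proof}
By Theorem \ref{basis} and Lemma \ref{normal}, these exact forms together with
the $\alpha_\Gamma$ for normal $\Gamma$ are a basis of $\cR_r^{2d}$.
By Lemma \ref{classes} no non-zero combination of the latter is exact.
\end{proof}

Finally we prove the assertion which holds in every genus. Here the potential
comes from Hodge theory, and is not explicit.

\begin{theorem}\label{ddbar}
For every $g\geq2$, each exact form $\alpha\in\cR_r^{2d}$ is $\ddc$ of a smooth
$(d-1,d-1)$-form on $\Cgr$.
\end{theorem}
\begin{proof}
Using a level structure, we pass to a finite Galois covering $V$ of $\Cgr$ which
is a smooth quasi-projective variety. It suffices to find a potential on $V$,
since we can average it.\par
Each $h_{uv}$ is a Chern form of an algebraic line bundle. By repeated use of
the Poincar\'e-Lelong formula, a product of such forms equals the integration
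current of an algebraic cycle, modulo $\ddc$ of a current. This is preserved by
proper direct images. So $\alpha-\delta_z$ is $\ddc$ of a current on $V$, for
some algebraic cycle $z$ of codimension $d$ with real coefficients.\par
Let $\overline V$ be a smooth projective compactification whose boundary is a
union of smooth divisors $D_l$, and $\overline z$ the closure of $z$. The class
of $\overline z$ vanishes on $V$, because $\alpha$ is exact. By
\cite[Corollaire 8.2.8]{D}, the kernel of $H^{2d}(\overline V)\to H^{2d}(V)$ is
the sum of the Gysin images of the groups $H^{2d-2}(D_l)$. The Gysin maps have
type $(1,1)$. So there are closed $(d-1,d-1)$-forms on the $D_l$ such that the
sum $w$ of their direct images is cohomologous to $\delta_{\overline z}$. By the
$\ddc$-lemma for currents on $\overline V$, the difference
$\delta_{\overline z}-w$ is $\ddc$ of a current. Since $w$ vanishes on $V$, it
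follows that $\alpha=\ddc u$ for a current $u$ on $V$.\par
On a complex manifold, a current $u$ with $\ddc u$ smooth is the sum of a
smooth form and elements of the images of $\partial$ and $\overline\partial$
\cite[Theorem 1.2.2]{GS}. The $(d-1,d-1)$-part of this smooth form is the
required potential.
\end{proof}

\end{document}
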